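\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{lemmaA}{Lemma A}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\ep}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\ps}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}

\title[Unique continuation without Carleman estimates]{Unique continuation for\\ many-body Pauli operators\\ without Carleman estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Garrigue's strong unique continuation theorem for Schr\"odinger systems and many-body Pauli operators. It consists in differentiating one expectation value of the resolvent of the harmonic oscillator. The proof applies to weak solutions. In dimension $d\ge2$, it allows potentials and magnetic fields in $L^{2d/3}_{\rm loc}(\R^d)$ and magnetic potentials in $L^{2d}_{\rm loc}(\R^d)$, for any number of particles.
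\end{abstract}

\maketitle

Density Functional Theory starts from the theorem of Hohenberg and Kohn~\cite{HK}, according to which a ground state density determines the external potential up to a constant. As Lieb pointed out~\cite{Lieb}, the argument requires the zero set of the ground state to be negligible. This is a form of the unique continuation property (UCP).

For $N$ particles in $\R^d$, general results such as that of Jerison and Kenig~\cite{JK} require an integrability exponent which grows with $N$. Conditions independent of $N$ were found by Georgescu~\cite{Geo} and Schechter and Simon~\cite{SS} for solutions vanishing on an open set. Laestadius, Benedicks and Penz~\cite{LBP} treated sets of positive measure under an additional virial condition. Garrigue~\cite{G1,G2} then obtained the strong UCP for many-body Schr\"odinger and Pauli operators, with potentials in $L^p_{\rm loc}(\R^d)$, $p>\max(2d/3,2)$, and magnetic potentials in $L^q_{\rm loc}(\R^d)$, $q>2d$. His proof has four parts: a Carleman estimate with a singular weight, a fractional version of this estimate, the reduction from sets of positive measure to zeros of infinite order, and the vanishing to infinite order of the gradient and Laplacian of the solution. Csirik~\cite{Csi} recently followed the same method for the Pauli--Fierz Hamiltonian, and reached $q=6$ in dimension three.

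In this article we prove Garrigue's theorem by a shorter route, on which none of these four parts is needed. We dilate the solution by a factor $r$ and multiply it by a Gaussian. The resulting function $\psi_r$ solves a first order equation in $r$ driven by a harmonic oscillator $T$. A computation of a few lines shows that $\ps{\psi_r,T^{-1}\psi_r}/\|\psi_r\|^2$ is almost monotone. This quotient therefore stays away from zero as $r\to0$, which excludes both kinds of vanishing at once.

The argument belongs to the family of frequency function methods~\cite{GL}. We take the Gaussian weight from the parabolic theory, see Poon~\cite{Poon}, and its reformulation with the harmonic oscillator from Camliyurt and Kukavica~\cite{CK}. The closest work is that of Kukavica and Le~\cite{KL}, who reached in this way the exponents $p>2n/3$ and $q>2n$ for scalar parabolic equations in $n$ space variables (for us $n=dN$). They use the Dirichlet quotient $\ps{\psi,T\psi}/\|\psi\|^2$, a classical tool for backward uniqueness~\cite{AN,BT}. This calls for second order elliptic estimates, and gives a nonlinear differential inequality which is closed by a bootstrap. Quotients involving negative norms are also known in backward uniqueness, see~\cite{Kuk}. Our contribution is to use the resolvent, at an energy fixed by the initial scale. Then only $H^1$ norms appear, and the differential inequality merely says that a derivative is bounded above by a constant. The use of H\"older's and Sobolev's inequalities at a density point, at the end of the proof, comes from de Figueiredo and Gossez~\cite{FG}.

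\section{Main results}

We first present the tool which replaces the Carleman estimate, and then the unique continuation results. Throughout, $\ps{\cdot,\cdot}$ is the \emph{real part} of the scalar product or of the duality pairing, and $B_R(x)$ is the open ball of center $x$ and radius $R$, with $B_R=B_R(0)$.

\subsection{A monotonicity formula for the resolvent}

Let $T\ge1$ be a self-adjoint operator on a Hilbert space $\mathfrak H$. We equip its form domain $Q$ with the norm $\|g\|_T=\|T^{1/2}g\|$, and we view $T$ as a map from $Q$ to its dual $Q^*$.

\begin{lemma}[Almost monotonicity]\label{lem}
Let $r\mapsto\psi_r$ be a $C^1$ map from $(0,r_0]$ to $\mathfrak H$, with values in $Q\setminus\{0\}$. Assume that, for some $\mu\in\R$ and $\ep_r\in[0,1]$,
\[
2r\partial_r\psi_r=(T-\mu)\psi_r+f_r\quad\text{in }Q^*,
\]
where $|\ps{g,f_r}|\le\ep_r\|g\|_T\|\psi_r\|_T$ for all $g\in Q$. Then
\begin{equation}\label{theta}
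\theta(r):=\frac{\ps{\psi_r,T^{-1}\psi_r}}{\|\psi_r\|^2}
\qquad\text{satisfies}\qquad
\theta'(r)\le\frac{\ep_r^2}{2r}.
\end{equation}
\end{lemma}

The proof is in Section~\ref{sec:lem}.

\subsection{Unique continuation properties}

For a function $U\ge0$ on $\R^n$, the inequality $U\le K(1-\Delta)^s$ means that $\int U|\vp|^2\le K\|(1-\Delta)^{s/2}\vp\|^2$ for all $\vp\in C_c^\infty(\R^n)$. It then holds on $H^s(\R^n)$ by Fatou's lemma. A point $x$ is a \emph{zero of infinite order} of $\Psi$ if $\int_{B_\rho(x)}|\Psi|^2=O(\rho^k)$ as $\rho\to0$, for every $k$.

\begin{theorem}[Strong UCP for weak solutions]\label{thm}
Let $\Omega\subset\R^n$ be open and connected, and let $V,W\ge0$ be measurable. Assume that for every compact set $S\subset\Omega$ there is $K\ge1$ such that
\begin{equation}\label{hyp}
\one_SV\le K(1-\Delta)^{3/4},\qquad \one_SW^2\le K^2(1-\Delta)^{1/2}.
\end{equation}
Let $\Psi\in H^1_{\rm loc}(\Omega,\C^m)$, not identically zero, satisfy
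\begin{equation}\label{ineq}
|\ps{\nabla\vp,\nabla\Psi}|\le\int V|\vp||\Psi|+\int W\big(|\vp||\nabla\Psi|+|\nabla\vp||\Psi|\big)
\end{equation}
for all $\vp\in C_c^\infty(\Omega,\C^m)$. Then $\Psi\ne0$ almost everywhere, and $\Psi$ has no zero of infinite order.
\end{theorem}

We prove this in Section~\ref{sec:ucp}. The two unique continuation results of~\cite{G2} follow with the help of three classical facts on form bounds, which are gathered in Lemma~A of the Appendix.

\begin{corollary}[Systems with gradient terms]\label{cor:sys}
For $1\le\alpha,\beta\le m$, let $V_{\alpha\beta}:\R^n\to\C$ and $A_\alpha:\R^n\to\C^n$ be measurable. Assume that for every $R>0$ there is $c_R$ such that
\begin{equation}\label{hypsys}
\one_{B_R}|V_{\alpha\beta}|^2\le c_R(1-\Delta)^{3/2},\qquad
\one_{B_R}|A_\alpha|^2\le c_R(1-\Delta)^{1/2}.
\end{equation}
Then the conclusion of Theorem~\ref{thm} holds for every nontrivial weak solution $\Psi\in H^1_{\rm loc}(\R^n,\C^m)$ of
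\[
-\Delta\Psi_\alpha+iA_\alpha\cdot\nabla\Psi_\alpha+\sum_{\beta=1}^mV_{\alpha\beta}\Psi_\beta=0,\qquad 1\le\alpha\le m.
\]
\end{corollary}

\begin{proof}
The system gives \eqref{ineq} with $V=\sum|V_{\alpha\beta}|$ and $W=\sum|A_\alpha|$, and these functions satisfy \eqref{hyp} by Lemma~A\,(i).
\end{proof}

In~\cite{G2}, the right sides in \eqref{hypsys} are $\ep(-\Delta)^{3/2-\delta}+c_R$ and $\ep(-\Delta)^{1/2-\delta}+c_R$ for small $\ep,\delta>0$, which is a stronger requirement.\footnote{Taking $\delta$ so large that an exponent becomes negative adds no new case: testing on rapidly oscillating functions shows that the potential is then locally bounded.} The additional bound on $A_\alpha\cdot\nabla$ and the regularity $\Psi\in H^2_{\rm loc}$ assumed there are not needed.

We turn to the Pauli operator for $N$ particles in $\R^d$,
\[
H^N=\sum_{\ell=1}^N\Big(\big(-i\nabla_\ell+A(x_\ell)\big)^2+\sigma_\ell\cdot B(x_\ell)+v(x_\ell)\Big)+\sum_{1\le k<\ell\le N}w(x_k-x_\ell).
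\]
It acts on $\C^m$-valued functions. The fields $A,B:\R^d\to\R^d$ need not be related, and each $\sigma_\ell$ can be any $d$-tuple of constant $m\times m$ matrices. Set $\bA=(A(x_1),\dots,A(x_N))$, and let $U$ be the matrix potential which collects the terms in $B$, $v$ and $w$. The equation $H^N\Psi=0$ means that
\begin{equation}\label{pauli}
-\Delta\Psi-i\dv(\bA\Psi)-i\bA\cdot\nabla\Psi+\big(|\bA|^2+U\big)\Psi=0
\end{equation}
in the sense of distributions. When $A$ and $\dv A$ are in $L^2_{\rm loc}$, as in~\cite{G2}, Leibniz' rule turns this into the usual expanded equation.

\begin{corollary}[The many-body Pauli operator]\label{cor:pauli}
Assume that for every $R>0$ there is $c_R$ such that, in $\R^d$,
\begin{equation}\label{hyppauli}
\one_{B_R}\big(|v|+|w|+|B|\big)\le c_R(1-\Delta)^{3/4},\qquad
\one_{B_R}|A|^2\le c_R(1-\Delta)^{1/2}.
\end{equation}
Then the conclusion of Theorem~\ref{thm} holds for every nontrivial solution $\Psi\in H^1_{\rm loc}(\R^{dN},\C^m)$ of $H^N\Psi=0$.
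\end{corollary}

\begin{proof}
Equation \eqref{pauli} gives \eqref{ineq} with $W=|\bA|$ and $V=|\bA|^2+|U|$, where $|U|$ is the matrix norm. These functions satisfy \eqref{hyp} by Lemma~A\,(ii) and because $(1-\Delta)^{1/2}\le(1-\Delta)^{3/4}$.
\end{proof}

The hypotheses of~\cite{G2} are
\begin{align*}
\one_{B_R}\big(|v|^2+|w|^2+|B|^2+|\dv A|^2\big)&\le\ep(-\Delta)^{3/2-\delta}+c_R,\\
\one_{B_R}|A|^2&\le\ep(-\Delta)^{1/2-\delta}+c_R,
\end{align*}
and they imply \eqref{hyppauli} by Lemma~A\,(i). By Lemma~A\,(iii), \eqref{hyppauli} also holds when $v,w,B\in L^p_{\rm loc}(\R^d)$ and $A\in L^q_{\rm loc}(\R^d)$ with
\begin{equation}\label{pq}
\begin{cases}
p=2d/3,\quad q=2d&\text{if }d\ge2,\\
p=1,\quad q>2&\text{if }d=1.
\end{cases}
\end{equation}
In dimension three this gives $p=2$ and $q=6$. The exponents $p=d/2$ and $q=d$, conjectured in~\cite{G2} for $d\ge3$, are not reached by our method.

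An eigenvalue can be absorbed in $v$. Hence, under \eqref{hyppauli}, every eigenfunction of $H^N$ is nonzero almost everywhere, and so is its one-body density by Fubini's theorem. This is all that the Hohenberg--Kohn theorems of~\cite{G2} require from unique continuation.

\section{Proof of the monotonicity formula}\label{sec:lem}

Fix $r$ and drop it from the notation. By homogeneity, we may assume that $\|\psi\|=1$ at this value of $r$. Set
\[
g:=T^{-1}\psi-\theta\psi\in Q,\qquad X:=\theta\|\psi\|_T^2.
\]
We have $\ps{g,\psi}=0$ and $\theta'=2\ps{g,\partial_r\psi}$. Moreover,
\[
\ps{g,T\psi}=1-X,\qquad \|g\|_T^2=\ps{g,\psi-\theta T\psi}=\theta(X-1).
\]
In particular $X\ge1$ and $\|g\|_T^2\|\psi\|_T^2=X(X-1)$. Pairing the equation with $g$, we obtain
\begin{align*}
r\theta'=1-X+\ps{g,f}&\le1-X+\ep\sqrt{X(X-1)}\\
&\le1-X+\frac{X-1}{2}+\frac{\ep^2X}{2}
=\frac{\ep^2}{2}-\frac{(1-\ep^2)(X-1)}{2}.
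\end{align*}
Since $\ep\le1$, Lemma~\ref{lem} follows.\qed

\section{Proof of the strong unique continuation property}\label{sec:ucp}

Steps 1 to 4 establish the following local form of Theorem~\ref{thm}.

\medskip
\noindent\textbf{Claim.} \emph{Assume that $S=\overline{B_{2R}(x_0)}\subset\Omega$ satisfies \eqref{hyp} with $K\ge1$ and $K^2R\le1/400$, and that $\Psi$ is not identically zero in $B_R(x_0)$. Then $x_0$ is neither a zero of infinite order of $\Psi$ nor a density point of $\{\Psi=0\}$.}
\medskip

We translate $x_0$ to the origin.

\subsection*{Step 1. Localization.}

Take $\chi\in C_c^\infty(B_{2R},[0,1])$ with $\chi=1$ on $B_R$. Set $u:=\chi\Psi\in H^1(\R^n)$, and replace $V$ and $W$ by zero outside $B_{2R}$. We have
\[
\ps{\nabla\vp,\nabla u}=\ps{\nabla(\chi\vp),\nabla\Psi}+\ps{\nabla\vp,\Psi\nabla\chi}-\ps{\vp\nabla\chi,\nabla\Psi}.
\]
We apply \eqref{ineq} to the test function $\chi\vp$, and use $\chi|\nabla\Psi|\le|\nabla u|+|\nabla\chi||\Psi|$. This gives
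\begin{equation}\label{loc}
|\ps{\nabla\vp,\nabla u}|\le\int V|\vp||u|+\int W\big(|\vp||\nabla u|+|\nabla\vp||u|\big)+\int F\big(|\vp|+|\nabla\vp|\big),
\end{equation}
where $F:=|\nabla\chi|\big(|\Psi|+|\nabla\Psi|+2W|\Psi|\big)$ vanishes on $B_R$. By \eqref{hyp}, $F$ belongs to $L^2(\R^n)$, and \eqref{loc} extends by density to all $\vp\in H^1(\R^n,\C^m)$.

\subsection*{Step 2. The equation for the dilated solution.}

Let $\gamma(y):=e^{-|y|^2/2}$. For $r>0$, define
\[
u_r(y):=u(ry),\qquad\psi_r:=\gamma u_r,\qquad F_r(y):=\gamma(y)F(ry).
\]
The Gaussian makes the localization error negligible. Indeed,
\[
\frac{\|F_r\|^2}{\|\psi_r\|^2}
=\frac{\int F^2\,e^{(R^2-|x|^2)/r^2}\,dx}{\int|u|^2\,e^{(R^2-|x|^2)/r^2}\,dx}\longrightarrow0\qquad\text{as }r\to0,
\]
because the numerator is at most $\|F\|^2$, while the denominator tends to infinity since $u\not\equiv0$ in $B_R$. We fix $r_0\in(0,R]$ such that $\|F_r\|\le\|\psi_r\|$ for all $r\in(0,r_0]$, and we consider only such $r$ from now on. Set
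\[
\tau:=\frac{2R}{r_0}\ge2,\qquad T:=-\Delta+|y|^2+\tau^2\quad\text{on }L^2(\R^n,\C^m),
\]
so that $\|g\|_T^2=\|\nabla g\|^2+\|yg\|^2+\tau^2\|g\|^2$.

Since $u\in H^1$ has compact support, $\psi_r$ lies in $Q\setminus\{0\}$ and is a $C^1$ function of $r$ with values in $L^2$. Its derivative is given by
\begin{equation}\label{der}
r\partial_r\psi_r=\gamma\,y\cdot\nabla u_r=y\cdot(\nabla+y)\psi_r.
\end{equation}
Leibniz' rule gives $(-\Delta+|y|^2)\psi_r=\gamma(-\Delta u_r+2y\cdot\nabla u_r+nu_r)$ in $H^{-1}$, that is,
\begin{equation}\label{evol}
2r\partial_r\psi_r=(T-n-\tau^2)\psi_r+f_r,\qquad f_r:=\gamma\Delta u_r.
\end{equation}

Let us estimate $f_r$. Set $V_r(y):=r^2V(ry)$, $W_r(y):=rW(ry)$ and $\eta:=K\sqrt{r/\tau}$. As $r\le1\le\tau$, we have $(r^2+|\xi|^2)^s\le\tau^{2s-2}(\tau^2+|\xi|^2)$ for $0\le s\le1$. Rescaling \eqref{hyp} therefore yields
\[
V_r\le Kr^{1/2}(r^2-\Delta)^{3/4}\le\eta\,T,\qquad
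W_r^2\le K^2r\,(r^2-\Delta)^{1/2}\le\eta^2\,T.
\]
In addition, $r\|F_r\|\le(r/\tau)\|\psi_r\|_T\le\eta\|\psi_r\|_T$. For $g\in Q$, we have $\ps{g,f_r}=-\ps{\nabla(\gamma g),\nabla u_r}$. So \eqref{loc}, with $\vp(x)=(\gamma g)(x/r)$, becomes
\begin{align*}
|\ps{g,f_r}|\le\int V_r|g||\psi_r|&+\int W_r\big(|g|\,|(\nabla+y)\psi_r|+|(\nabla-y)g|\,|\psi_r|\big)\\
&+\int rF_r\big(r|g|+|(\nabla-y)g|\big).
\end{align*}
By the Cauchy--Schwarz inequality and $\|(\nabla\pm y)h\|\le\sqrt2\|h\|_T$, the three integrals are at most $\eta\|g\|_T\|\psi_r\|_T$ times $1$, $2\sqrt2$ and $1+\sqrt2$, respectively. Hence
\begin{equation}\label{fbound}
|\ps{g,f_r}|\le\ep_r\|g\|_T\|\psi_r\|_T,\qquad\ep_r:=7K\sqrt{r/\tau}.
\end{equation}
Note that $\ep_r\le1/4$, because $\ep_r^2\le49K^2R/2\le49/800$.

\subsection*{Step 3. The quotient $\theta$ stays away from zero.}

Pair \eqref{evol} with $\psi_r$. Using \eqref{der} and $2\ps{\psi_r,y\cdot\nabla\psi_r}=-n\|\psi_r\|^2$, we find
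\[
\|\psi_r\|_T^2+\ps{\psi_r,f_r}=2\|y\psi_r\|^2+\tau^2\|\psi_r\|^2.
\]
The left side is at least $\frac34\|\psi_r\|_T^2$ by \eqref{fbound}. For $r=r_0$, the right side is at most $3\tau^2\|\psi_{r_0}\|^2$, because $\psi_{r_0}$ is supported in $B_\tau$. By the Cauchy--Schwarz inequality, the quotient \eqref{theta} thus satisfies
\[
\theta(r_0)\ge\frac{\|\psi_{r_0}\|^2}{\|\psi_{r_0}\|_T^2}\ge\frac1{4\tau^2}.
\]
Lemma~\ref{lem} applies by \eqref{evol} and \eqref{fbound}, and gives $\theta'\le49K^2/(2\tau)$. Since $r_0=2R/\tau$, we conclude that
\begin{equation}\label{lower}
\theta(r)\ge\frac1{4\tau^2}-\frac{49K^2r_0}{2\tau}=\frac1{\tau^2}\Big(\frac14-49K^2R\Big)\ge\frac1{9\tau^2},\qquad0<r\le r_0.
\end{equation}
The exponents in \eqref{hyp} are exactly those for which the two terms carry the same power of $\tau$. This is why no information on the size of $r_0$ is needed.

\subsection*{Step 4. Proof of the Claim.}

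Let $z:=T^{-1}\psi_r$, $L:=6\tau$ and $E:=\{y\in B_L:\psi_r(y)\ne0\}$. H\"older's inequality and the Sobolev embedding $H^1\subset L^{2+2/n}$ give $\|z\|_{L^2(E)}\le c|E|^{1/(2n+2)}\|z\|_T$, where $c$ depends only on $n$ and $m$. We also have $\|z\|_{L^2(\R^n\setminus B_L)}\le L^{-1}\|yz\|\le L^{-1}\|z\|_T$. Therefore
\[
\|z\|_T^2=\ps{\psi_r,z}\le\Big(c|E|^{\frac1{2n+2}}\|\psi_r\|_{L^2(B_L)}+\frac{\|\psi_r\|}{6\tau}\Big)\|z\|_T.
\]
But \eqref{lower} says that $\|z\|_T\ge\|\psi_r\|/(3\tau)$, so
\[
\|\psi_r\|\le6\tau c\,|E|^{\frac1{2n+2}}\|\psi_r\|_{L^2(B_L)}.
\]
We return to the variable $x=ry$, using that $e^{-2L^2}\le\gamma\le1$ on $B_{2L}$. The radius $\rho=Lr$ ranges over $(0,12R]$. In particular, for $0<\rho\le R$,
\begin{equation}\label{doubling}
\int_{B_{2\rho}}|u|^2\le C\left(\frac{|\{\Psi\ne0\}\cap B_\rho|}{|B_\rho|}\right)^{\frac1{n+1}}\int_{B_\rho}|u|^2,
\end{equation}
with $C$ independent of $\rho$.

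The ratio in parentheses is at most one, so by iteration
\[
\int_{B_{2^{-k}R}}|\Psi|^2\ge C^{-k}\int_{B_R}|\Psi|^2>0\qquad\text{for all }k\ge0.
\]
The origin is thus not a zero of infinite order. We may now divide \eqref{doubling} by $\int_{B_\rho}|u|^2$, and we see that the ratio is at least $C^{-n-1}$ for all $\rho\le R$. So the origin is not a density point of $\{\Psi=0\}$ either. This proves the Claim.

\subsection*{Step 5. Conclusion.}

Let $Z$ be the set of points of $\Omega$ which are zeros of infinite order of $\Psi$ or density points of $\{\Psi=0\}$. Let $x\in\overline Z\cap\Omega$. Choose a closed ball $S\subset\Omega$ centered at $x$, let $K$ be its constant in \eqref{hyp}, and take $R\le1/(400K^2)$ such that $B_{3R}(x)\subset S$. Pick $x_0\in Z\cap B_R(x)$. By the Claim, $\Psi=0$ in $B_R(x_0)$, and this ball is then a neighborhood of $x$ contained in $Z$.

Hence $Z$ is open and closed in $\Omega$, and $\Psi$ vanishes near each of its points. As $\Omega$ is connected and $\Psi\not\equiv0$, the set $Z$ is empty. By Lebesgue's density theorem, $\{\Psi=0\}$ has measure zero, and Theorem~\ref{thm} is proved.\qed

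\section*{Appendix}

The following facts are standard, and versions of them are used in~\cite{G1}. They serve only to check the hypotheses of Theorem~\ref{thm}.

\begin{lemmaA}
Let $h\ge0$ be a measurable function on $\R^d$, and let $s>0$.
\begin{enumerate}
\item[(i)] If $h^2\le c^2(1-\Delta)^{3/2}$, then $h\le c(1-\Delta)^{3/4}$.
\item[(ii)] If $\one_{B_{2R}}h\le c(1-\Delta)^s$ in $\R^d$, then in $\R^{dN}$, for $k\ne\ell$,
\[
\one_{B_R}h(x_k)\le c(1-\Delta)^s,\qquad\one_{B_R}h(x_k-x_\ell)\le c(1-\Delta)^s.
\]
\item[(iii)] For $p$ and $q$ as in \eqref{pq}, there is $C$ depending only on $d$ and $q$ such that
\[
h\le C\|h\|_{L^p}(1-\Delta)^{3/4},\qquad h^2\le C\|h\|_{L^q}^2(1-\Delta)^{1/2}.
\]
\end{enumerate}
\end{lemmaA}

\begin{proof}
(i) This is the operator monotonicity of the square root~\cite{Heinz}: if $X,Y\ge0$ are self-adjoint, $D(Y)\subset D(X)$ and $\|X\vp\|\le\|Y\vp\|$ on $D(Y)$, then $\|X^{1/2}\vp\|\le\|Y^{1/2}\vp\|$ on $D(Y^{1/2})$. Take $X=h$ and $Y=c(1-\Delta)^{3/4}$.

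(ii) If $|(x_1,\dots,x_N)|<R$, then $|x_k|$ and $|x_k-x_\ell|$ are less than $2R$. Apply the hypothesis, or its translate by $x_\ell$, in the variable $x_k$. Then integrate over the other variables and use $(1+|\xi_k|^2)^s\le(1+|\xi|^2)^s$.

(iii) Apply H\"older's inequality and the Sobolev embeddings. For $d\ge2$ these are $H^{3/4}\subset L^{4d/(2d-3)}$ and $H^{1/2}\subset L^{2d/(d-1)}$. For $d=1$ they are $H^{3/4}\subset L^\infty$ and $H^{1/2}\subset L^t$ for $2\le t<\infty$.
\end{proof}

\end{document}
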